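# Design-Based Inference for the Entire Spillover Curve in Spatial Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a spatial experiment, the average marginalized effect (AME) describes how treatment at a site changes outcomes at distance $d$. Wang, Samii, Chang and Aronow give confidence intervals for the AME at one fixed distance. We construct a confidence band that covers the AME at all distances simultaneously, including distances as large as the study region. At such distances nearly all pairs of observations are dependent, and spatial HAC standard errors can fail. We show that the covariance missed by a short-bandwidth HAC estimator is a sum of products of reciprocal spillover effects, which can be estimated. The corrected estimator uses one bandwidth for all distances. The band requires no homophily in effects, no lower bound on the variance and no knowledge of the range of interference. Interference may decay as slowly as $\rho^{-a}$ in the distance $\rho$, for any $a>1$, and this exponent cannot be lowered to one. Coverage is asymptotically exact when effects are homogeneous and the estimator is nondegenerate.

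## 1 Introduction

Suppose that a treatment is randomized over $N$ sites and that outcomes are recorded over the surrounding map. In the forest conservation experiment of Jayachandran et al. (2017), for instance, one wants to know whether payments to one village push deforestation somewhere else. Nobody knows in advance how far away that would be, so the question concerns a whole curve of effects indexed by distance.

Wang, Samii, Chang and Aronow (2020, henceforth WSCA) define this curve, $\mathrm{AME}(d)$. They estimate it by comparing average outcomes on circles of radius $d$ around treated and untreated sites. Their main result (Propositions 3 and 4) is that this Hájek estimator is asymptotically normal and gives valid Wald intervals. It assumes a hard limit on the range of interference and a variance of order $1/N$. The version that uses Conley's (1999) spatial HAC standard error also assumes homophily in treatment effects.

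That result holds for one $d$ at a time, with $d$ fixed as $N$ grows. WSCA accordingly advise against large distances, and they list inference for joint hypotheses as a topic for future work. The restriction is a real one. Two circles of radius $d$ intersect whenever their centres are within $2d$, so the dependency graph becomes dense as $d$ grows. The prescribed HAC cutoff is at least $2d$. Once it reaches the diameter of the set of sites, the estimated variance is identically zero.

We remove the restriction in three steps.

1. The Hájek estimators at all distances are jointly approximately normal. The approximation holds on the natural scale of each distance, where the variance may be as small as $1/(Nd)$ (Proposition 1).
2. A short-bandwidth HAC estimator plus a term for reciprocal spillovers estimates an upper bound on the joint covariance (Proposition 2).
3. The resulting band covers the whole curve with probability at least $1-\alpha-CN^{-c}$ (Proposition 3, the main result, and Corollary 1).

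Three lines of work are closest to ours. The first concerns decaying interference. The appendix of WSCA allows mean-square decay with exponent $a>4$. The planar limit theorems of Jenish and Prucha (2012) and Leung (2022b) require $a>2$; see Leung (2022a) for networks. Applied to circle averages, these results keep $d$ fixed. Faridani and Leung (2026) allow slower decay, for a different estimand at a fixed annulus and under a design that separates the treated sites.

The second concerns conservative variance estimation. It is known that positive semidefinite weights make homophily unnecessary (Gao and Ding, 2023; Klosin and Roth, 2026; Yap, 2026), and we use that idea. Products of reciprocal effects appear in the variance analysis of Sävje, Aronow and Hudgens (2021). Our contribution is to show that these products account for essentially all the long-range covariance between circle averages, and to estimate them.

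The third concerns Gaussian approximation in high dimensions (Chernozhukov, Chetverikov and Kato, 2013, 2017). The spatial and network versions of Kurisu, Kato and Shao (2024) and Sasaki and Zheng (2026) assume that dependence between observations fades with distance. Circle averages have dependence at range $2d$. We instead combine the smoothing argument of Chernozhukov et al. with a second-order Poincaré argument in the manner of Chatterjee (2009). Koike (2019) takes a related route for quadratic forms.

Sections 2–4 give the setting and assumptions, and Section 5 states the results. Section 6 specializes them to the AME curve and shows which conditions cannot be dropped. The appendix proves the propositions.

## 2 Setting

A set $\mathcal S=\{1,\dots,N\}$ of intervention nodes and a finite set $\mathcal X$ of outcome points, such as the centres of raster cells, lie in a metric space. Distances are written $d_{ij}$ and $d_{ix}$. The assignment is $\mathbf Z\in\{0,1\}^N$. The potential outcomes $Y_x(\mathbf z)$ are fixed, and we observe $Y_x=Y_x(\mathbf Z)$.

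A *window* is a nonrandom real array $w=(w_{ix})$ with $\sum_x|w_{ix}|\le1$ for every node $i$. It defines the averages
$$\mu_i^w=\sum_x w_{ix}Y_x .$$
For an interval $\Omega$ of distances, the circle, donut and disk averages of WSCA correspond to
$$w_{ix}=\frac{1\{d_{ix}\in\Omega\}}{\#\{y\in\mathcal X:d_{iy}\in\Omega\}},\tag{1}$$
with $0/0=0$. Their smoothed averages are also windows, as are averages over sectors and over buffers around polygons.

Two known quantities summarize a window:
$$\|w\|^2=\sum_{i,x}w_{ix}^2,\qquad \gamma_w=\max\Big\{1,\ \max_x\sum_i|w_{ix}|\Big\}.$$
If each node averages equally over $A$ points, then $\|w\|^2=N/A$. The number $\gamma_w$ bounds the total weight placed on any one outcome point.

## 3 Defining marginal spatial effects

The marginalized effect of node $j$ on the average around node $i$ is
$$\theta^w_{ij}=E[\mu_i^w\mid Z_j=1]-E[\mu_i^w\mid Z_j=0].$$
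The AME of the window is $\tau_w=N^{-1}\sum_i\theta^w_{ii}$. For the window (1) we write it as $\mathrm{AME}(\Omega)$.

Let $\delta^w_i=\theta^w_{ii}-\tau_w$. We call effects *homogeneous* if $\delta^w=0$. The off-diagonal effects $\theta^w_{ij}$ do not enter the estimand, but they will enter the variance.

## 4 Inferential assumptions

**C1 (Design).** The $Z_i$ are independent Bernoulli$(p)$ variables, with $p\in(0,1)$ fixed.

**C2 (Bounded outcomes).** $|Y_x(\mathbf z)|\le1$ for all $x$ and $\mathbf z$.

**C3 (Spacing).** Every ball of radius $\rho\ge1$ contains at most $\kappa\rho^2$ nodes and outcome points.

Let $Y_x^\rho=E[Y_x\mid Z_j:d_{jx}\le\rho]$, and let $\|\cdot\|_q$ denote the $L_q$ norm under the design.

**C4 (Decaying interference).** There are constants $\Psi$, $a\in(1,2]$ and $q\ge2$ such that $\|Y_x-Y_x^\rho\|_q\le\Psi\rho^{-a}$ for all $x$ and all $\rho\ge1$.

Faster decay is covered by taking $a=2$. The condition is placed on outcome points, so it does not involve $d$. It holds for every $q$ if treatments have no effect beyond some unknown distance, which is WSCA's sufficient condition for local interference. It also holds for every $q$ if the treatments beyond distance $\rho$ can change an outcome by at most $\Psi\rho^{-a}$, as in Leung (2022b). With $q=2$ it is near-epoch dependence.

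Fix $\beta\in(0,1/6)$, which sets the bandwidth $b=N^\beta$. Let $\mathcal W$ be the family of windows of interest and put $M=|\mathcal W|$.

**C5 (Number of windows).** $M\le N^{q\beta(a-1)/400}$.

A single window always satisfies C5, however it varies with $N$. If C4 holds for every $q$, any family of polynomial size is allowed.

Below, $C$ and $c$ are positive constants that may change from line to line. They depend only on the constants in the assumptions and in (2), and on the level $\alpha$.

## 5 Estimation and inference

Let $N_1=\sum_iZ_i$ and $N_0=N-N_1$. The Hájek estimator is
$$\hat\tau_w=\frac1{N_1}\sum_iZ_i\mu_i^w-\frac1{N_0}\sum_i(1-Z_i)\mu_i^w .$$
All estimators may be defined arbitrarily when $N_1N_0=0$. Put $\bar\mu^z_w=N^{-1}\sum_iE[\mu^w_i\mid Z_i=z]$. The linearization of $N(\hat\tau_w-\tau_w)$ is $S_w=\sum_iX_i^w$, where
$$X_i^w=\frac{Z_i(\mu_i^w-\bar\mu_w^1)}p-\frac{(1-Z_i)(\mu_i^w-\bar\mu_w^0)}{1-p}.$$
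Let $\Sigma_{wv}=\mathrm{Cov}(S_w,S_v)$ and $\sigma_w^2=\Sigma_{ww}$. Then $\sigma_w^2/N^2$ is the asymptotic variance in WSCA. We also define a known variance floor,
$$f_w^2=\frac{\|w\|^2}{\log^4N}+b^3\gamma_w^2 .$$

**Proposition 1 (Asymptotic distribution).** *Assume C1–C4.*

*(i) Along any sequence of windows with $\liminf\sigma_w/\|w\|>0$ and $\sigma_w/\gamma_w\to\infty$,*
$$N(\hat\tau_w-\tau_w)/\sigma_w\xrightarrow{d}N(0,1).$$

*(ii) If C5 holds and $\sigma_w\ge f_w$ for all $w\in\mathcal W$, then for $G\sim N(0,\Sigma)$ and every rectangle $A\subset\mathbb R^M$,*
$$\Big|P\big\{(N(\hat\tau_w-\tau_w))_{w\in\mathcal W}\in A\big\}-P(G\in A)\Big|\le CN^{-c}.$$

For variance estimation, take a symmetric positive semidefinite matrix $K$ with
$$K_{ii}=1,\qquad K_{ij}=0\ \text{ if }d_{ij}>b,\qquad 1-K_{ij}\le C\,d_{ij}(\log N)/b.\tag{2}$$
In the Euclidean plane one may use $K_{ij}=(1-d_{ij}/b)_+^2$. Appendix A.7 gives a choice that works for every metric.

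Let $\hat e_i^w$ be the residuals from regressing $\mu_i^w$ on an intercept and $Z_i$, and put $\hat X_i^w=N\{Z_i/N_1-(1-Z_i)/N_0\}\hat e_i^w$. Conley's estimator, multiplied by $N^2$, is
$$\hat V^{\mathrm{HAC}}_{wv}=\sum_{i,j}K_{ij}\hat X_i^w\hat X_j^v .$$

This estimator ignores pairs of nodes more than $b$ apart. The crossing of two such nodes' circles turns out to contribute essentially no covariance. A contribution does arise when each node lies near the other's circle, so that each affects the other's average. The total contribution of such pairs is
$$\Theta_{wv}=\sum_{i,j}(1-K_{ij})\,\theta^w_{ij}\theta^v_{ji}.$$
We estimate $\theta^w_{ij}$ from the part of the window of $i$ that passes near $j$. With $\chi_j=(Z_j-p)/\{p(1-p)\}$ and $h=b^{1/10}$, set
$$\hat\theta^w_{ij}=\chi_j\sum_{x:\,d_{jx}\le h}w_{ix}Y_x,\qquad \hat\Theta_{wv}=\sum_{i,j}(1-K_{ij})\,\hat\theta^w_{ij}\hat\theta^v_{ji}.$$

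Our estimator and its target are
$$\hat V=\hat V^{\mathrm{HAC}}+\hat\Theta+\mathrm{diag}(f_w^2),\qquad V=\Sigma+H+\mathrm{diag}(f_w^2),$$
where $H_{wv}=(\delta^w)'K\delta^v$. The matrix $H$ is positive semidefinite and vanishes under homogeneous effects. Write $s_w^2=V_{ww}$.

**Proposition 2 (Variance estimation).** *Under C1–C5, with probability at least $1-CN^{-c}$, for all $w,v\in\mathcal W$,*
$$\big|\hat V^{\mathrm{HAC}}_{wv}-(\Sigma+H-\Theta)_{wv}\big|+\big|\hat\Theta_{wv}-\Theta_{wv}\big|\le CN^{-c}s_ws_v .$$

To form the band, put $\hat s_w^2=\max(\hat V_{ww},f_w^2)$. Let $\hat R$ be a correlation matrix closest to $(\hat V_{wv}/\hat s_w\hat s_v)$ in the entrywise maximum norm. Let $\hat z$ be the $1-\alpha$ quantile of $\max_w|G_w|$ for $G\sim N(0,\hat R)$. For a single window, $\hat z$ is the usual normal critical value.

**Proposition 3 (Simultaneous inference).** *Under C1–C5, for every $\alpha\in(0,1)$,*
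$$P\Big(|\hat\tau_w-\tau_w|\le\hat z\,\hat s_w/N\ \text{ for all }w\in\mathcal W\Big)\ge1-\alpha-CN^{-c}.$$
*If in addition $\log^2(2M)\max_w(H_{ww}+f_w^2)/\sigma_w^2\to0$, the probability converges to $1-\alpha$.*

Since $\hat z$ is at most the Bonferroni critical value, the lower bound also holds with that simpler choice.

## 6 Extensions and limits

### 6.1 The whole AME curve

**Corollary 1.** *Assume C1–C3, and suppose that C4 holds for some $a>1$ and every $q$. Let $|\mathcal X|$ be at most a fixed power of $N$. Then, with probability at least $1-\alpha-CN^{-c}$, the band contains $\mathrm{AME}(\Omega)$ for every interval $\Omega\subset[0,\infty)$ at once.*

*Proof.* There are at most $N|\mathcal X|$ distinct distances $d_{ix}$. Hence (1) produces at most $(N|\mathcal X|)^2+1$ distinct windows. Apply Proposition 3 with $q$ large. ∎

The distance and the thickness of the donut may therefore be chosen after seeing the data. The band also tests the hypothesis that there is no leakage on average at any distance, without imposing a sharp null.

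To see when the band is exact, let $\mathcal X$ be the integer lattice in a square of side $O(\sqrt N)$. Consider the donuts $\Omega_d=(d-2,d]$, for all $d\ge2$ such that every node's donut lies in the square. Each donut contains on the order of $d$ lattice points, and by C3 each point belongs to $O(d)$ donuts. Since $b^3\log^4N=o(\sqrt N)$,
$$\gamma_w=O(1),\qquad \|w\|^2\asymp N/d,\qquad f_w^2\asymp N/(d\log^4N).$$
Thus the variance conditions of Proposition 1 hold as soon as $\sigma_w^2\ge cN/d$. The corresponding condition in WSCA is $\sigma_w^2\ge cN$. Under the weaker condition, the band over these donuts is asymptotically exact if effects are homogeneous.

Homogeneity is needed for this only when $d<b+2$. For larger $d$ we have $\theta_{ii}^w=\sum_xw_{ix}E[\chi_i(Y_x-Y_x^b)]$. Jensen's inequality over $x$, followed by Bessel's inequality over $i$, gives
$$\sum_i(\theta_{ii}^w)^2\le \frac Cd\sum_x\|Y_x-Y_x^b\|_2^2\le Cb^{-2a}\frac Nd .$$
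As $K$ has operator norm at most $\kappa b^2$, it follows that $H_{ww}\le Cb^{2-2a}N/d$. This is negligible whatever the heterogeneity.

### 6.2 The reciprocal term is needed

In the next three examples the nodes form an $n\times n$ unit grid, and each node is also an outcome point.

Let $Y_x(\mathbf z)=z_x-p$ at the nodes, and let $Y_x=0$ at the surrounding lattice points. Take the donut $\Omega_d$ with $b+2\le d\le3n/4$. Then $\theta_{ij}^w=w_{ij}=w_{ji}$, $H=0$ and $S_w=p(1-p)\sum_{i,j}w_{ij}\chi_i\chi_j$. Therefore
$$\sigma_w^2=2\sum_{i,j\in\mathcal S}w_{ij}^2\asymp N/d,\qquad \Theta_{ww}=\sigma_w^2/2 .$$
By Proposition 2, the HAC estimator alone recovers half the variance. By Proposition 1, its nominal 95% interval has limiting coverage $2\Phi(1.96/\sqrt2)-1\approx0.83$.

WSCA's uniform kernel with cutoff at least $2d$ also fails in this example, once $d\ge n/\sqrt2$. All its weights then equal one. Since $\sum_i\hat X_i^w=0$, the interval has length zero and its coverage tends to zero. The corrected interval is asymptotically exact over the whole range.

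### 6.3 The size of a window

If windows average over $A$ points and $\gamma_w$ is bounded, Proposition 1(i) gives normality whenever $A=o(N)$ and $\sigma_w\ge c\|w\|$. The condition $A=o(N)$ is sharp.

Divide the grid into a fixed number $k$ of equal strips. Let each node average over its own strip, and let $Y_x(\mathbf z)=z_x$. Then $\|w\|^2=k$, $\gamma_w=1$, $\sigma_w^2\to2k$ and $N\tau_w=k$. Moreover, $N\hat\tau_w$ is Pearson's statistic for equality of the treated shares across strips. Hence $N(\hat\tau_w-\tau_w)$ converges to a chi-squared variable on $k-1$ degrees of freedom minus $k$.

The band remains valid in this example because of the floor $f_w$.

### 6.4 The decay exponent

At $a=1$, no interval of the customary length is valid, even for one window. Let $n$ be even and $w_{ix}=1\{x=i\}$, and let the numbers $e_x=\pm1$ sum to zero. Consider
$$Y_x(\mathbf z)=\varsigma e_x+\vartheta N^{-1/2}z_x\,z_1z_2\cdots z_L,\qquad \varsigma,\vartheta\in[0,1/2].$$
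The grid has diameter below $\sqrt{2N}$. Hence $|Y_x-Y_x^\rho|\le3\vartheta/\rho$ for all $\rho\ge1$.

Take any interval procedure with the following property. For each fixed $\varsigma>0$, when $\vartheta=0$, its length is at most $C_0\varsigma/\sqrt N$ with probability tending to one. This allows any fixed multiple of the length of the classical interval.

The AME is $\vartheta\{p^L+o(1)\}/\sqrt N$. With probability $1-p^L$, the data coincide with those under $\vartheta=0$. Fix $\vartheta_0\in(0,1/2]$ and consider the $L$ values $\vartheta=\vartheta_0l/L$, $1\le l\le L$. Choose $\varsigma$ with $C_0\varsigma<\vartheta_0p^L/(2L)$.

For large $N$, an interval of the stated length contains at most one of the $L$ corresponding AMEs. Their coverage probabilities therefore sum to at most $1+Lp^L+o(1)$. One of them has lower limit at most $1/L+p^L$. Since $L$ is arbitrary, the worst-case asymptotic coverage is zero.

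## 7 Conclusion

The AME curve can be reported with a band that is valid at all distances at once. The Hájek estimator needs no modification. The HAC estimator needs one additional term, and with that term its bandwidth does not have to grow with distance.

Some limitations remain. The band can be conservative when short-range effects are heterogeneous. Under mean-square decay alone, it covers any single distance but only as many distances jointly as C5 permits. We have treated Bernoulli designs only. The choices of $h$ and $f_w$ were made to simplify the proofs, and we have not studied their performance in small samples.

## Appendix A. Analytical results

### A.1 Preliminaries

We drop the window from the notation when possible. For a random variable $F$, put $F^\circ=F-EF$. For a vector or array, $\|\cdot\|$ without a subscript is the Euclidean norm. The letter $t$ denotes an arbitrary moment order $t\ge2$, and constants in $L_t$ bounds may depend on it.

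Let $D_jF=F|_{Z_j=1}-F|_{Z_j=0}$. Then
$$E[\chi_jF]=E[D_jF],\qquad D_j(FF')=(D_jF)\,F'|_{Z_j=1}+F|_{Z_j=0}\,D_jF'.$$
Fixing one coordinate multiplies an $L_t$ norm by at most a constant.

Write $\bar D_jF=E[D_jF\mid Z_1,\dots,Z_{j-1}]$. The martingale expansion of $F$ is $F^\circ=\sum_j(Z_j-p)\bar D_jF$. It gives
$$\mathrm{Cov}(F,F')=p(1-p)\sum_jE[\bar D_jF\,D_jF'].\tag{3}$$
By the Burkholder and Minkowski inequalities, martingale differences satisfy
$$\Big\|\sum_jF_j\Big\|_t\le C\Big(\sum_j\|F_j\|_t^2\Big)^{1/2}.\tag{4}$$
This applies in particular to independent centred variables. Applied to the expansion above, it yields
$$\|F^\circ\|_t\le C\Big(\sum_j\|D_jF\|_t^2\Big)^{1/2}.\tag{5}$$

We use two facts about a centred Gaussian vector $G$ in $\mathbb R^M$.

- **Anderson's (1955) inequality.** Adding an independent vector to $G$ cannot increase the probability of a convex set that is symmetric about the origin.
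- **Nazarov's inequality** (Chernozhukov et al., 2017, Lemma A.1). If all variances equal one, then $P(G\le y+\varepsilon)-P(G\le y)\le C\varepsilon\sqrt{\log(2M)}$ for all $y\in\mathbb R^M$ and $\varepsilon>0$.

Inequalities between vectors are coordinatewise. Rectangles are handled by passing to $(G,-G)$.

### A.2 Moment bounds and truncation

The first lemma does not involve the distance between $i$ and $x$. This is the source of the uniformity in $d$.

**Lemma A.1.** *Let $\rho\ge1$ and $t'>t$. For each $x$, let $\Delta_x$ be a centred function of the assignments within distance $\rho$ of $x$, with $\|\Delta_x\|_{t'}\le\lambda$. Then for all real arrays $u$,*
$$\Big\|\sum_xu_x\Delta_x\Big\|_t\le C\rho\lambda\|u\|,\qquad \Big\|\sum_{i,x}u_{ix}(\chi_i\Delta_x)^\circ\Big\|_t\le C\rho\lambda\|u\|,$$
*where $C$ may depend on $t$ and $t'$.*

*Proof.* By C3, the outcome points can be coloured with at most $4\kappa\rho^2$ colours so that points of the same colour are more than $2\rho$ apart. By Cauchy–Schwarz over colours, it suffices to prove both bounds for a single colour class $I$, without the factor $\rho$.

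For $x\in I$, the sets $B_x=\{i:d_{ix}\le\rho\}$ are disjoint. The first bound is therefore (4).

For the second bound, the terms with $i\in B_x$ sum to
$$\sum_{x\in I}\Big(\Delta_x\sum_{i\in B_x}u_{ix}\chi_i\Big)^\circ .$$
The summands are independent. By Hölder's inequality and (4), each has $L_t$ norm at most $C\lambda\|u_{\cdot x}\|$. Another application of (4) bounds the sum.

The terms with $i\notin B_x$ are already centred. Form groups from the sets $B_x$ and from the remaining nodes taken singly, and select each group independently with probability $1/2$. The sum of these terms is four times the average, over selections, of
$$\sum_{i\text{ not selected}}\chi_i\sum_{x:\,B_x\text{ selected}}u_{ix}\Delta_x .$$
For a fixed selection, the $\chi_i$ and $\Delta_x$ that appear are mutually independent. Apply (4) conditionally on the $\Delta_x$, then Minkowski's inequality, then (4) to each inner sum. The result is at most $C\lambda(\sum_i\sum_{x\in I}u_{ix}^2)^{1/2}$. ∎

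Put $\nu=(a-1)/2$ and $q'=qa/(1+\nu)>q$. By C2 and C4,
$$\|Y_x^{2\rho}-Y_x^\rho\|_{q'}\le C\|Y_x^{2\rho}-Y_x^\rho\|_q^{q/q'}\le C\rho^{-1-\nu}.$$
For $r\ge1$, telescope over $\rho=r,2r,4r,\dots$, in the spirit of McLeish (1975). Lemma A.1 gives
$$\Big\|\sum_xu_x(Y_x-Y_x^r)\Big\|_q\le Cr^{-\nu}\|u\|,\qquad \Big\|\sum_{i,x}u_{ix}\{\chi_i(Y_x-Y_x^r)\}^\circ\Big\|_q\le Cr^{-\nu}\|u\|.\tag{6}$$
Taking $r=1$ and applying the lemma also to $Y_x^1-EY_x$, we get
$$\Big\|\sum_xu_xY_x^\circ\Big\|_q\le C\|u\|,\qquad \Big\|\sum_{i,x}u_{ix}(\chi_iY_x^\circ)^\circ\Big\|_q\le C\|u\|.\tag{7}$$

Let $\bar\mu^*=(1-p)\bar\mu^1+p\bar\mu^0$ and $m_i=E\mu_i-\bar\mu^*$, so that $|m_i|\le2$. Checking the cases $Z_i=0$ and $Z_i=1$ shows that $X_i=\chi_i(\mu_i-\bar\mu^*)-\tau$. Hence
$$S=\sum_i\chi_im_i+\sum_{i,x}w_{ix}(\chi_iY_x^\circ)^\circ .$$
With $n_w=\sigma_w+\|w\|$, (7) now gives
$$\|m\|\le Cn_w,\qquad \|S\|_q\le C\sqrt N .$$

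For a truncation radius $r\ge1$, define
$$U_i=\sum_xw_{ix}(Y_x^r)^\circ,\qquad \xi_i=\{\chi_i(m_i+U_i)\}^\circ,\qquad \eta_i=\sum_xw_{ix}\{\chi_i(Y_x-Y_x^r)\}^\circ,$$
and put $T=\sum_i\xi_i$. Then $X_i=\xi_i+\eta_i+\delta_i$ and $\sum_i\delta_i=0$. By (6),
$$\|S-T\|_q\le Cr^{-\nu}\|w\|,\qquad |\mathrm{Cov}(T_w,T_v)-\Sigma_{wv}|\le Cr^{-\nu}n_wn_v.\tag{8}$$
Since $Y^r_x$ is bounded, Lemma A.1 applies to it for every $t$. Thus, for every real vector $g$,
$$\Big\|\sum_ig_i\xi_i\Big\|_t\le Cr\Big(\sum_ig_i^2e_i^2\Big)^{1/2},\qquad e_i^2=m_i^2+\|w_{i\cdot}\|^2\le5,\qquad \|e\|\le Cn_w.\tag{9}$$

Except in the proof of Proposition 1(i), we take $r=b^{1/100}$. Then C5 and the inequality $s_w\ge\max(\sigma_w,f_w)$ give
$$M^{1/q}\le r^{\nu/2}\le b^{1/400},\qquad n_w\le Cs_w\log^2N,\qquad 1\le\gamma_w\le b^{-3/2}s_w.\tag{10}$$

Call a family of random variables *negligible* if its largest absolute value is at most $CN^{-c}$ with probability at least $1-CN^{-c}$. Multiplying by a power of $\log N$ preserves this property.

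We pass from moment bounds to maxima in two ways. An $L_q$ bound for a family indexed by $w$ costs a factor $M^{1/q}$. A bound $CN^{-c}$ that holds in every $L_t$, with $c$ independent of $t$, survives a maximum over pairs $(w,v)$ with a smaller $c$, because $t$ can be taken large.

### A.3 Linearization of the Hájek estimator

Let $S^1=\sum_iZ_i(\mu_i-\bar\mu^1)$ and $S^0=\sum_i(1-Z_i)(\mu_i-\bar\mu^0)$. Then
$$\hat\tau-\tau=\frac{S^1}{N_1}-\frac{S^0}{N_0},\qquad S=\frac{S^1}p-\frac{S^0}{1-p},\qquad S^1+S^0=\sum_i\mu_i^\circ-\tau(N_1-Np).$$
Since $\sum_x(\sum_iw_{ix})^2\le N\gamma_w$, (7) gives $\|S^1+S^0\|_q\le C\sqrt{N\gamma_w}$. Together with the bound on $S$, this shows that
$$J_w=N^{-1/2}(|S^1|+|S^0|)\quad\text{satisfies}\quad\|J_w\|_q\le C\gamma_w .$$
For $1\le L\le\log N$ and large $N$, on the event $|N_1-Np|\le L\sqrt N$,
$$|N(\hat\tau-\tau)-S|\le CLJ_w,\qquad \max_i|\hat X_i-X_i|\le C(L+J_w)/\sqrt N.\tag{11}$$
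With $L=\log N$, Hoeffding's inequality shows that this event fails with probability at most $CN^{-1}$. By (8), (10) and (11),
$$\{N(\hat\tau_w-\tau_w)-T_w\}/s_w\ \text{ is negligible.}\tag{12}$$

### A.4 Results on the asymptotic distribution

For a vector $F$ of centred functions of $\mathbf Z$, define
$$\Gamma_{wv}(F)=p(1-p)\sum_j\bar D_jF_w\,D_jF_v,\qquad \Lambda_w(F)=\sum_j\big(|D_jF_w|^3+|\bar D_jF_w|^3\big).$$
By (3), $E\Gamma_{wv}(F)=\mathrm{Cov}(F_w,F_v)$.

**Lemma A.2.** *Let $G\sim N(0,R)$ in $\mathbb R^M$, let $\varepsilon>0$, and put $\lambda=\log(3M)/\varepsilon$. Suppose that $|D_jF_w|\le1/\lambda$ for all $j$ and $w$. Then for all $y\in\mathbb R^M$,*
$$P(F\le y)\le P(G\le y+2\varepsilon)+\mathcal E,\qquad P(G\le y)\le P(F\le y+2\varepsilon)+\mathcal E,$$
*where*
$$\mathcal E=C\lambda^2E\max_{w,v}|\Gamma_{wv}(F)-R_{wv}|+C\lambda^3E\max_w\Lambda_w(F).$$
*If instead $F\sim N(0,R')$, the same inequalities hold with $\mathcal E=C\lambda^2\max_{w,v}|R'_{wv}-R_{wv}|$.*

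*Proof.* Let $\phi(\zeta)=\lambda^{-1}\log\sum_we^{\lambda(\zeta_w-y_w)}$. It exceeds $\max_w(\zeta_w-y_w)$ by an amount between $0$ and $\varepsilon$. Fix a smooth function $g_0:\mathbb R\to[0,1]$ that equals one on $(-\infty,1]$ and zero on $[2,\infty)$. Put $g=g_0(\phi/\varepsilon)$. Then
$$1\{\zeta\le y\}\le g(\zeta)\le1\{\zeta\le y+2\varepsilon\},$$
so it suffices to show that $|Eg(F)-Eg(G)|\le\mathcal E$.

The numbers $\pi_w(\zeta)=\partial_w\phi(\zeta)$ form a probability vector. The $k$th derivative of $\phi$ in given directions is $\lambda^{k-1}$ times the joint cumulant of those directions under $\pi(\zeta)$. Write $|u|_\zeta^3=\sum_w\pi_w(\zeta)|u_w|^3$. The chain rule, Hölder's inequality and $1/\varepsilon\le\lambda$ give
$$\sum_{w,v}|\partial_{wv}g|\le C\lambda^2,\qquad |\nabla^3g(\zeta)[u,u',u']|\le C\lambda^3\big(|u|_\zeta^3+|u'|_\zeta^3\big).$$
Also, $\pi_w(\zeta+u)\le e^2\pi_w(\zeta)$ whenever $\max_v|u_v|\le1/\lambda$.

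Take $G$ independent of $\mathbf Z$, and let $\zeta=\sqrt\omega F+\sqrt{1-\omega}\,G$ for $0<\omega<1$. Gaussian integration by parts gives
$$\frac d{d\omega}Eg(\zeta)=\frac1{2\sqrt\omega}\sum_wE[F_w\partial_wg(\zeta)]-\frac12\sum_{w,v}R_{wv}E\partial_{wv}g(\zeta).$$
Apply (3) to the first sum, conditionally on $G$. Switching $Z_j$ moves $\zeta$ by $\pm\sqrt\omega D_jF$. Taylor's formula at $\zeta$ therefore gives
$$\Big|\sum_w\bar D_jF_w\,D_j\{\partial_wg(\zeta)\}-\sqrt\omega\sum_{w,v}\partial_{wv}g(\zeta)\,\bar D_jF_w\,D_jF_v\Big|\le C\omega\lambda^3\big(|\bar D_jF|_\zeta^3+|D_jF|_\zeta^3\big).$$
Summed over $j$, the right side equals $C\omega\lambda^3\sum_w\pi_w(\zeta)\Lambda_w$, which is at most $C\omega\lambda^3\max_w\Lambda_w$. So the derivative is bounded by $\mathcal E$ in absolute value, and we integrate over $\omega$.

For Gaussian $F$, integration by parts replaces (3), and there is no remainder. ∎

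**Lemma A.3.** *For every $r\ge1$,*
$$|D_jT_w|\le Cr^2\gamma_w,\qquad \|\Gamma_{wv}(T)^\circ\|_t\le Cr^6(\gamma_wn_v+\gamma_vn_w),\qquad \|\Lambda_w(T)\|_t\le Cr^6\gamma_wn_w^2 .$$

*Proof.* Let $W_{ij}=\sum_{x:d_{jx}\le r}|w_{ix}|$. By C3, its row and column sums are at most $\kappa r^2\gamma_w$. We have
$$|D_j\xi_i|\le C(1\{i=j\}+W_{ij}).\tag{13}$$
Summing over $i$ proves the first claim.

Next,
$$D_jT=D_j\xi_j+\sum_{x:\,d_{jx}\le r}(D_jY_x^r)\sum_{i\ne j}w_{ix}\chi_i .$$
By (4) and (9), $\|D_jT\|_t\le Cre_j+C\sum_{x:d_{jx}\le r}\|w_{\cdot x}\|$. Cauchy–Schwarz and C3 then give
$$\Big(\sum_j\|D_jT_w\|_t^2\Big)^{1/2}\le Cr^2n_w.\tag{14}$$
The bound on $\Lambda_w$ follows from the first claim and from (14) with $2t$ in place of $t$.

Now let $k\ne j$. In $D_kD_jT=\sum_iD_kD_j\xi_i$, the terms $i=j$ and $i=k$ are bounded by $CW_{jk}$ and $CW_{kj}$. The other terms involve only points within $r$ of both $j$ and $k$. Hence
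$$|D_kD_jT_w|\le B^w_{jk}:=C\big(W_{jk}+W_{kj}+r^2\gamma_w1\{d_{jk}\le2r\}\big).$$
The same bound holds for $D_k\bar D_jT_w$, and both differences vanish when $k=j$. The symmetric matrix $B^w$ has row sums, and hence operator norm, at most $Cr^4\gamma_w$. By the product rule,
$$\|D_k\Gamma_{wv}\|_t\le C\sum_j\big(B^w_{jk}\|D_jT_v\|_t+B^v_{jk}\|D_jT_w\|_t\big).$$
Now (5) and (14) give the second claim. ∎

**Proof of Proposition 1.** For (i), fix $r$ and $\varepsilon$. Apply Lemma A.2 with $M=1$, $F=T/\sigma_w$ and $R=1$. Since $n_w\le C\sigma_w$, Lemma A.3 and (8) give
$$\mathcal E\le C_\varepsilon\big(r^{-\nu}+r^6\gamma_w/\sigma_w\big).$$
By (8) and (11), $N(\hat\tau-\tau)/\sigma_w$ differs from $F$ by a term with $L_2$ norm at most $Cr^{-\nu}$ and a term of order $O_P(\gamma_w/\sigma_w)$. Let $N\to\infty$, then $r\to\infty$, then $\varepsilon\to0$.

For (ii) and for later use, take any numbers $s_w\ge\max(\sigma_w,f_w)$. This is all that (10) and (12) require. Put
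$$F_w=T_w/s_w,\qquad \hat F_w=N(\hat\tau_w-\tau_w)/s_w,\qquad G^0\sim N\big(0,(\Sigma_{wv}/s_ws_v)\big).$$
By Lemma A.3, (8) and (10), we have $|D_jF_w|\le Cr^2b^{-3/2}$, and both expectations in $\mathcal E$ are at most $CN^{-c}$.

Apply Lemma A.2 to $(F,-F)$ with $\varepsilon=N^{-c'}$ for a sufficiently small $c'>0$, and then use (12). For every rectangle $A$,
$$P(\hat F\in A)\le P(G^0\in A^+)+CN^{-c},\qquad P(G^0\in A)\le P(\hat F\in A^+)+CN^{-c},\tag{15}$$
where $A^+$ is $A$ enlarged by $CN^{-c}$ in each direction. Under the hypothesis of (ii) we may take $s_w=\sigma_w$. Nazarov's inequality then removes the enlargement. ∎

### A.5 Variance estimation

**Proof of Proposition 2.** Write
$$|y|_K=(y'Ky)^{1/2},\qquad \langle A,B\rangle=\sum_{i,j}(1-K_{ij})A_{ij}B_{ji}.$$
Since $|K_{ij}|\le1$, we have $|\langle A,B\rangle|\le2\|A\|\|B\|$, and $K$ has operator norm at most $\kappa b^2$. In this proof an error indexed by $(w,v)$ is called negligible if it is so after division by $s_ws_v$. Each such claim uses (10).

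*Step 1: truncated effects.* For $\rho\ge1$, let
$$\theta^\rho_{ij}=E\Big[\chi_j\sum_xw_{ix}Y_x^\rho\Big]=\sum_{x:\,d_{jx}\le\rho}w_{ix}E[\chi_jY_x].$$
Bessel's inequality gives $\sum_j(E[\chi_jF])^2\le C\,\mathrm{Var}(F)$. Applying it to each row, with (6) and (7), yields
$$\|\theta\|\le C\|w\|,\qquad \|\theta-\theta^\rho\|\le C\rho^{-\nu}\|w\|.$$
Hence $\langle\theta^{w,\rho},\theta^{v,\rho}\rangle-\Theta_{wv}$ is negligible for $\rho=r$ and for $\rho=h$.

*Step 2: covariance between distant nodes.* We claim that
$$E[\xi_i^w\xi_j^v]=\theta^{w,r}_{ij}\,\theta^{v,r}_{ji}\qquad\text{if }d_{ij}>4r.\tag{16}$$
Expand $E[\chi_i\chi_j(m_i^w+U_i^w)(m_j^v+U_j^v)]$ over outcome points. No $Y_x^r$ depends on both $Z_i$ and $Z_j$, so the terms containing $m_i^w$ or $m_j^v$ vanish.

A remaining term is $w_{ix}v_{jy}E[\chi_i\chi_j(Y_x^r)^\circ(Y_y^r)^\circ]$. It vanishes unless one of $x,y$ is within $r$ of $i$ and the other is within $r$ of $j$. In that case the balls of radius $r$ around $x$ and $y$ are disjoint, and the expectation factors.

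The terms with $x$ near $i$ sum to $E[\chi_iU_i^w]\,E[\chi_jU_j^v]$, which the centring of $\xi$ removes. The terms with $x$ near $j$ sum to the right side of (16). This proves the claim.

For pairs with $d_{ij}\le4r$, (2) gives $1-K_{ij}\le Cr(\log N)/b$. By (9) and C3, the sum of $|E\xi_i^w\xi_j^v|$ over these pairs is at most $Cr^4n_wn_v$. Therefore
$$\big|\mathrm{Cov}(T_w,T_v)-E[(\xi^w)'K\xi^v]-\langle\theta^{w,r},\theta^{v,r}\rangle\big|\le Cr^5b^{-1}(\log N)\,n_wn_v .$$
By (8) and Step 1, $E[(\xi^w)'K\xi^v]-(\Sigma-\Theta)_{wv}$ is negligible.

*Step 3: fluctuations of the HAC term.* By (9),
$$\sum_i\|(K\xi^v)_i\|_t^2\le Cr^2b^2n_v^2 .$$
The matrix on the right of (13) has operator norm at most $Cr^2\gamma_w$. The product rule and (5) therefore give
$$\big\|\{(\xi^w)'K\xi^v\}^\circ\big\|_t\le Cr^3b\,(\gamma_wn_v+\gamma_vn_w).$$
Again by (9),
$$\|(\delta^w)'K\xi^v\|_t\le Cr\|K\delta^w\|\le Crb\,H_{ww}^{1/2}\le Crb\,s_w .$$
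Both errors are negligible. Thus $(\xi^w+\delta^w)'K(\xi^v+\delta^v)$ differs negligibly from $(\Sigma+H-\Theta)_{wv}$. In particular, with probability at least $1-CN^{-c}$,
$$|\xi^w+\delta^w|_K\le Cs_w\log^2N\qquad\text{for all }w.$$

It remains to replace $\xi+\delta$ by $\hat X$. Let $g\sim N(0,K)$ be independent of $\mathbf Z$, so that $|\eta|_K^2=E_g(g'\eta)^2$. By Jensen's inequality, (6) and $K_{ii}=1$,
$$E|\eta|_K^q\le E|g'\eta|^q\le Cr^{-\nu q}E\Big(\sum_ig_i^2\|w_{i\cdot}\|^2\Big)^{q/2}\le Cr^{-\nu q}\|w\|^q .$$
On the event in (11), $|\hat X-X|_K\le Cb(\log N+J_w)$. Hence $|\hat X^w-\xi^w-\delta^w|_K/s_w$ is negligible. Cauchy–Schwarz for the form $K$ now proves the bound on $\hat V^{\mathrm{HAC}}$.

*Step 4: the reciprocal term.* Put $\ell=b^{1/2}$. Define $\tilde\theta$ in the same way as $\hat\theta$, with $Y_x^\ell$ in place of $Y_x$. Let $\tilde W_{ij}=\sum_{x:d_{jx}\le h}|w_{ix}|$.

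By C3 and Cauchy–Schwarz, $\|\tilde W\|\le\kappa h^2\|w\|$. Each row of $\tilde W$ has entries at most one and sum at most $\kappa h^2$, so its Euclidean norm is at most $Ch$. Both $|\hat\theta_{ij}|$ and $|\tilde\theta_{ij}|$ are at most $C\tilde W_{ij}$.

By C4 and Minkowski's inequality, $\|\hat\theta-\tilde\theta\|$ has $L_q$ norm at most $C\ell^{-1}h^2\|w\|$. Since $h^4/\ell=b^{-1/10}$, the error $\hat\Theta_{wv}-\langle\tilde\theta^w,\tilde\theta^v\rangle$ is negligible.

The variable $\tilde\theta_{ij}$ has mean $\theta^h_{ij}$ and depends only on assignments within $2\ell$ of $j$. So $\tilde\theta^w_{ij}$ and $\tilde\theta^v_{ji}$ are independent when $d_{ij}>4\ell$. Using (2) for the other pairs gives
$$\big|E\langle\tilde\theta^w,\tilde\theta^v\rangle-\langle\theta^{w,h},\theta^{v,h}\rangle\big|\le C\frac{\ell\log N}b\,h^4\|w\|\|v\|=Cb^{-1/10}(\log N)\|w\|\|v\|,$$
which is negligible.

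Finally, switching $Z_k$ affects only the pairs in which $i$ or $j$ is within $2\ell$ of $k$. By Cauchy–Schwarz and the bound on the rows of $\tilde W$,
$$|D_k\langle\tilde\theta^w,\tilde\theta^v\rangle|\le Ch\sum_{j:\,d_{jk}\le2\ell}\big(\|\tilde W^w_{\cdot j}\|+\|\tilde W^v_{\cdot j}\|\big).$$
By (5) and C3,
$$\|\langle\tilde\theta^w,\tilde\theta^v\rangle^\circ\|_t\le C\ell^2h^3(\|w\|+\|v\|)=Cb^{13/10}(\|w\|+\|v\|).$$
This is negligible because $s_w,s_v\ge b^{3/2}$. Together with Step 1, these bounds prove the claim for $\hat\Theta$. ∎

### A.6 Proof of Proposition 3

The matrix $R=(V_{wv}/s_ws_v)$ is a correlation matrix. By Proposition 2, both $\hat s_w/s_w-1$ and $\hat V_{wv}/(\hat s_w\hat s_v)-R_{wv}$ are negligible. By the definition of $\hat R$, so is $\hat R_{wv}-R_{wv}$.

Let $G\sim N(0,R)$ and $Q(z)=P(\max_w|G_w|\le z)$. The function $Q$ is continuous and strictly increasing on $[0,\infty)$. The Gaussian case of Lemma A.2 and Nazarov's inequality give $|Q(\hat z)-(1-\alpha)|\le CN^{-c}$ with probability at least $1-CN^{-c}$. On that event $z_-\le\hat z\le z_+$, where the nonrandom numbers $z_\pm$ satisfy
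$$Q(z_\pm)=1-\alpha\pm CN^{-c},\qquad z_+\le C\sqrt{\log N}.$$

Let $\Pi$ be the coverage probability, that is, the probability that $|\hat F_w|\le\hat z\,\hat s_w/s_w$ for all $w$. By (15), for some $\varepsilon_N=CN^{-c}$,
$$P\big(\max_w|G^0_w|\le z_--\varepsilon_N\big)-\varepsilon_N\ \le\ \Pi\ \le\ P\big(\max_w|G^0_w|\le z_++\varepsilon_N\big)+\varepsilon_N.\tag{17}$$

Since $V-\Sigma$ is positive semidefinite, we can write $G=G^0+G'$, where $G'$ is centred Gaussian and independent of $G^0$. By Anderson's inequality, the left side of (17) is at least $Q(z_--\varepsilon_N)-\varepsilon_N$. By Nazarov's inequality, this is at least $1-\alpha-CN^{-c}$.

For exactness, note that $\mathrm{Var}(G'_w)=(H_{ww}+f_w^2)/s_w^2$. The additional hypothesis and the Gaussian maximal inequality give
$$E\max_w|G'_w|=o\big(\{\log(2M)\}^{-1/2}\big).$$
By Markov's inequality, there is $\varepsilon'_N=o(\{\log(2M)\}^{-1/2})$ such that $\max_w|G'_w|\le\varepsilon'_N$ with probability tending to one. The right side of (17) is then at most $Q(z_++\varepsilon_N+\varepsilon'_N)+o(1)$. By Nazarov's inequality, this equals $1-\alpha+o(1)$. ∎

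### A.7 Weights for an arbitrary metric

Let $B_i(\rho)$ be the set of nodes within distance $\rho$ of $i$. Average the overlap weights of Kojevnikov (2021) over the radius:
$$K_{ij}=\frac2b\int_0^{b/2}\frac{|B_i(\rho)\cap B_j(\rho)|}{\sqrt{|B_i(\rho)|\,|B_j(\rho)|}}\,d\rho .$$
This is an average of Gram matrices of unit vectors. It is therefore positive semidefinite with unit diagonal, and it vanishes when $d_{ij}>b$.

For $\rho\ge d_{ij}$, the integrand is at least
$$\frac{|B_i(\rho-d_{ij})|}{|B_i(\rho+d_{ij})|}\ge1-\log|B_i(\rho+d_{ij})|+\log|B_i(\rho-d_{ij})|.$$
The integral of the difference of logarithms telescopes and is at most $2d_{ij}\log N$. Hence $1-K_{ij}\le2d_{ij}(1+2\log N)/b$, which verifies (2).
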